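\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathrm{mod}}

\title[Convergence of Teichm\"uller rays]{A short proof of the convergence of
Teichm\"uller rays in the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hakobyan and \v Sari\'c proved that every Teichm\"uller geodesic ray in the
universal Teichm\"uller space converges, in the weak* topology, to an explicit
point of Thurston's boundary. We give a short proof. The analysis of limits of
curve families is replaced by one weak limit in a Hilbert space, followed by the
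Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the unit disk and $\Sone$ its boundary. The \emph{universal
Teichm\"uller space} $T(\DD)$ is the space of quasisymmetric homeomorphisms of
$\Sone$, normalized to fix $1$, $i$ and $-1$. Bonahon \cite{Bon} used geodesic
currents to describe Thurston's boundary for a closed surface. His construction
extends to $T(\DD)$, where it produces the space $PML_{bdd}(\DD)$ of projective
bounded measured laminations (cf. \cite{Sa}, \cite{BS}). This note concerns the
way Teichm\"uller geodesic rays approach that boundary.

For a closed surface, a ray converges if its vertical foliation is uniquely
ergodic or is made of cylinders (Masur \cite{Mas}), but there are rays with no
limit (Lenzhen \cite{Len}). In $T(\DD)$ all Teichm\"uller rays converge. Hakobyan
and \v Sari\'c showed this first for differentials coming from domains between
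two graphs \cite{HS1}, and then in general \cite{HS2}. Miyachi and \v Sari\'c
\cite{MS} extended the result to Teichm\"uller disks. Dong and Hakobyan \cite{DH}
showed that rays defined by non-integrable differentials can diverge.

To state the theorem of \cite{HS2}, fix an integrable holomorphic quadratic
differential $\varphi\not\equiv0$ on $\DD$, with natural parameter
$x+iy=\int\sqrt{\varphi}\,dz$. Almost every vertical trajectory of $\varphi$
joins two distinct points of $\Sone$, and so determines a hyperbolic geodesic
(cf. \cite{Str}). Let $I$ be a countable union of horizontal arcs which crosses
all but countably many vertical trajectories exactly once, and let $l(x)$ be the
$\varphi$-length of the trajectory through $x\in I$. For a box of geodesics
$Q=[a,b]\times[c,d]$, let $I_Q$ be the set of $x\in I$ whose trajectory joins
$[a,b]$ to $[c,d]$, and put
\begin{equation}\label{eq:mu}
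\mu_\varphi(Q)=\int_{I_Q}\frac{dx}{l(x)}.
\end{equation}

\medskip
\noindent{\bf Proposition 1} (Hakobyan--\v Sari\'c \cite{HS2}){\bf .}
{\it Formula \eqref{eq:mu} defines a non-zero bounded measured lamination
$\mu_\varphi$. It gives no mass to the sets $\{p\}\times[c,d]$, and hence has no
atoms.}
\medskip

For $0<\eps\le1$, let $T_\eps:\DD\to\DD$ be the normalized Teichm\"uller map
which multiplies the vertical direction of $\varphi$ by $\eps$. Denote the
Liouville measure by $\LL$.

\medskip
\noindent{\bf Theorem 1} (Hakobyan--\v Sari\'c \cite{HS2}){\bf .}
{\it For every integrable holomorphic quadratic differential
$\varphi\not\equiv0$ on $\DD$,
$$
\frac{\eps}{\pi}\,T_\eps^*\LL\to\mu_\varphi\qquad\text{as }\eps\to0^+
$$
in the weak* topology on geodesic currents. Thus the ray $\eps\mapsto T_\eps$
converges to $[\mu_\varphi]\in PML_{bdd}(\DD)$, and this is its only limit
point.}
\medskip

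As in \cite{HS1} and \cite{HS2}, we reduce the theorem to the statement that
$\eps\cdot\m(T_\eps Q)\to\mu_\varphi(Q)$, where $\m$ is the conformal modulus.
The lower bound is a length--area inequality. The difficulty is the upper bound.

In \cite{HS2} the upper bound is proved by sorting the curves from $[a,b]$ to
$[c,d]$ by their horizontal width, truncating the disk in the $\varphi$-metric,
and applying Keith's semicontinuity theorem for the modulus \cite{Kei} twice.
This requires identifying the limiting curves and approximating both the sides
and the vertices of the quadrilateral. The upper bound in \cite{MS} rests on the
same argument.

We look instead at the potential which equals $0$ and $1$ on the two
\emph{complementary} arcs $[b,c]$ and $[d,a]$. As $\eps\to0$, its energy forces
a weak limit to be constant on vertical trajectories, that is, to be a function
$g(x)$ of one variable. An identity which is linear in the potential survives in
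the weak limit and gives $\int_{I_Q}|g'|\,dx\ge1$. The upper bound then follows
from the Cauchy--Schwarz inequality.

\medskip
\noindent{\bf Remark 1.} Besides textbook analysis, the proof uses only the two
facts from Strebel's book which enter the definition of $\mu_\varphi$; they are
stated in \S\ref{sec:limit}. No result of \cite{HS1}, \cite{HS2} or \cite{Kei} is
assumed. The absence of atoms, proved in \cite{HS2} by means of prime ends,
follows here from additivity.

\medskip
\noindent{\bf Remark 2.} Computing a modulus from either of two conjugate
potentials is classical (cf. \cite[Chapter 4]{Ahl}). Passing from a squeezed
domain to Sobolev functions with $v_y=0$ is a standard device for differential
equations on thin domains (cf. Hale--Raugel \cite{HR}, Prizzi--Rybakowski
\cite{PR}). The contribution of this note is to combine the two in the proof of
Proposition \ref{prop:upper}.
\medskip

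Section \ref{sec:currents} fixes the terminology for geodesic currents, and
\S\ref{sec:modulus} compares the modulus with the Liouville measure.
Proposition 1 and Theorem 1 are proved in \S\ref{sec:limit}.

\section{Geodesic currents and Thurston's boundary}\label{sec:currents}

The oriented geodesics of $\DD$ form the space
$G=\Sone\times\Sone\setminus\mathrm{diag}$. A \emph{box} is a set
$Q=[a,b]\times[c,d]$, where $a,b,c,d\in\Sone$ are distinct and in
counterclockwise order. A \emph{geodesic current} is a positive Radon measure on
$G$. The basic example is the Liouville measure
$d\LL=|e^{i\alpha}-e^{i\beta}|^{-2}d\alpha\,d\beta$, for which
$$
\LL(Q)=\log\frac{(a-c)(b-d)}{(a-d)(b-c)}.
$$
A current is \emph{bounded} if its values on the boxes with $\LL(Q)=\log2$ are
bounded. It is a \emph{measured lamination} if it is invariant under reversal of
orientation and no two geodesics in its support cross.

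A point $h\in T(\DD)$ gives the current $h^*\LL$, with $h^*\LL(Q)=\LL(hQ)$ and
$hQ=[h(a),h(b)]\times[h(c),h(d)]$. A path $h_\eps$ converges to
$[\mu]\in PML_{bdd}(\DD)$ in the \emph{weak* topology} if there are $c_\eps>0$
such that $c_\eps\int f\,d(h_\eps^*\LL)\to\int f\,d\mu$ for all continuous $f$
with compact support in $G$. There is also a finer, \emph{uniform} weak*
topology, but Theorem 1 is false for it (cf. \cite[Proposition 2]{HS2}).

\section{The modulus and the Liouville measure}\label{sec:modulus}

Let $\m(Q)$ be the modulus of the family of curves in $\DD$ joining $[a,b]$ to
$[c,d]$. It is the infimum of $\iint\rho^2$ over the \emph{admissible} metrics,
the Borel functions $\rho\ge0$ which give each of these curves length at least
$1$. Equivalently, it is the number $M$ for which there is a conformal map of
$\DD$ onto $(0,1)\times(0,M)$ whose homeomorphic extension to $\overline\DD$
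sends $[a,b]$, $[b,c]$, $[c,d]$, $[d,a]$ to the left, bottom, right and top sides
(cf. \cite{Ahl}).

The following crude estimate takes the place of the sharp asymptotics used in
\cite{HS1} and \cite{HS2}.

\begin{lemma}\label{lem:liouville}
Every box $Q$ satisfies $\LL(Q)\le\pi\,\m(Q)\le\LL(Q)+2\pi$.
\end{lemma}

\begin{proof}
Let $L=\LL(Q)$. A M\"obius map onto the upper half-plane sends $a,b,c,d$ to
$1,e^L,\infty,0$. After taking the logarithm, $\DD$ becomes the strip
$\mathbb{R}\times(0,\pi)$, the arc $[a,b]$ becomes $[0,L]$, and $[c,d]$ becomes
the upper boundary line. The vertical segments over $[0,L]$ have modulus $L/\pi$,
which gives the first inequality. The metric equal to $1/\pi$ on
$(-\pi,L+\pi)\times(0,\pi)$ and to $0$ elsewhere is admissible, which gives the
second.
\end{proof}

\section{The limit of a Teichm\"uller ray}\label{sec:limit}

We use the following two facts about an integrable holomorphic quadratic
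differential $\varphi\not\equiv0$ on $\DD$ (Strebel \cite[\S19]{Str}).

\begin{itemize}
\item[(S1)] Apart from the zeros of $\varphi$ and countably many vertical
trajectories, $\DD$ is a countable disjoint union of open strips $\Omega_j$. Here
$\Omega_j$ is the union of the vertical trajectories crossing an open horizontal
arc $I_j$. A natural parameter $x+iy$ maps $\Omega_j$ conformally onto a plane
domain, $I_j$ onto an interval of the real axis, and each trajectory onto a
vertical interval.
\item[(S2)] For almost every $x\in I_j$, the two ends of the vertical trajectory
$\gamma_x$ through $x$ converge to distinct points $e_-(x),e_+(x)\in\Sone$.
\end{itemize}

Put $I=\bigsqcup I_j$ and $\Omega=\bigsqcup\Omega_j$. We use the coordinates
$x,y$ on each strip, and label the endpoints so that $y$ increases from $e_-(x)$
to $e_+(x)$. Subscripts $x,y$ on a function denote partial derivatives, and norms
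are taken on $\Omega$ with respect to $dx\,dy$. The area of $\Omega$ is
\begin{equation}\label{eq:area}
\int_I l(x)\,dx=\iint_\DD|\varphi|<\infty .
\end{equation}

The functions $l$ and $e_\pm$ are measurable, since the ends of the vertical
intervals in (S1) depend semicontinuously on $x$. Let $\mu_\varphi$ be the sum of
the push-forwards of $dx/l(x)$ under the two maps $(e_-,e_+)$ and $(e_+,e_-)$
from $I$ to $G$. This Borel measure satisfies \eqref{eq:mu}. It does not depend
on $I$, because sliding along vertical trajectories preserves $|dx|$ and $l$.

The map $T_\eps$ is the quasiconformal self-map of $\DD$ with Beltrami
coefficient $\frac{1-\eps}{1+\eps}\frac{|\varphi|}{\varphi}$ whose homeomorphic
extension to $\overline\DD$ fixes $1,i,-1$. Away from the zeros of $\varphi$ it
is locally a conformal function of $x+i\eps y$, and $T_1$ is the identity.

Fix a box $Q=[a,b]\times[c,d]$ and write
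$$
M_\eps=\m(T_\eps Q),\qquad m_\eps=\eps M_\eps .
$$
Compose $T_\eps$ with the conformal map onto $(0,1)\times(0,M_\eps)$ associated
with $T_\eps Q$, and write the result as $u^\eps+iM_\eps v^\eps$. The functions
$u^\eps,v^\eps:\overline\DD\to[0,1]$ are continuous, they are smooth in $\DD$ off
the zeros of $\varphi$, and
$$
u^\eps=0\text{ on }[a,b],\qquad u^\eps=1\text{ on }[c,d],\qquad
v^\eps=0\text{ on }[b,c],\qquad v^\eps=1\text{ on }[d,a].
$$
Let $u$ denote the function $u^\eps$ for $\eps=1$.

\begin{lemma}\label{lem:identities}
For $0<\eps\le1$,
\begin{align}
\eps^2\|u^\eps_x\|_2^2+\|u^\eps_y\|_2^2&=m_\eps,\label{eq:u}\\
\|v^\eps_x\|_2^2+\eps^{-2}\|v^\eps_y\|_2^2&=1/m_\eps,\label{eq:v}\\
\iint_\Omega(u_xv^\eps_y-u_yv^\eps_x)\,dx\,dy&=1.\label{eq:pair}
\end{align}
\end{lemma}

\begin{proof}
The Jacobian of a conformal map is the squared gradient of its real part, and
also of its imaginary part. Computing the area of the rectangle in the coordinate
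$x+i\eps y$, we get
$$
M_\eps=\iint_\Omega\big(f_x^2+\eps^{-2}f_y^2\big)\,\eps\,dx\,dy
\qquad\text{for } f=u^\eps\text{ and for } f=M_\eps v^\eps .
$$
This proves \eqref{eq:u} and \eqref{eq:v}.

The left side of \eqref{eq:pair} is $\iint_\DD du\wedge dv^\eps$, which converges
absolutely by \eqref{eq:u} and \eqref{eq:v}. In the coordinates $(s,t)$ of the
rectangle associated with $Q$ we have $u=s$, so the integral equals
$\int_0^1\int_0^{M_1}\partial_tv^\eps\,dt\,ds$. For almost every $s$, the segment
over $s$ avoids the zeros of $\varphi$ and $\partial_tv^\eps$ is integrable on
it. The inner integral is then $1$, because $v^\eps$ is $0$ on the bottom side
and $1$ on the top side.
\end{proof}

\begin{proposition}\label{prop:upper}
$\displaystyle\limsup_{\eps\to0^+}m_\eps\le\mu_\varphi(Q)$.
\end{proposition}

\begin{proof}
Suppose that $m_{\eps_n}\ge m>0$ for a sequence $\eps_n\to0$. We must show that
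$m\le\mu_\varphi(Q)$. Write $v^n=v^{\eps_n}$. By \eqref{eq:v},
$$
\|v^n_x\|_2^2\le1/m,\qquad\|v^n_y\|_2\to0 .
$$
Since $0\le v^n\le1$ and $\Omega$ has finite area, the sequence is bounded in the
Hilbert space $W^{1,2}(\Omega)$, and $\|v^n_y\|_1\to0$. Pass to a subsequence
such that $v^n$ converges weakly to some $v\in W^{1,2}(\Omega)$ and
\begin{equation}\label{eq:osc}
\int_{\gamma_x}|v^n_y|\,dy\to0\qquad\text{for almost every }x\in I.
\end{equation}

We have $v_y=0$, and the vertical sections of each strip are intervals. Hence
$v(x,y)=g(x)$ and $v_x=g'(x)$ almost everywhere, with $g$ locally absolutely
continuous on $I$. The norm is weakly lower semicontinuous, so
\begin{equation}\label{eq:energy}
\int_Ig'(x)^2\,l(x)\,dx=\|v_x\|_2^2\le1/m .
\end{equation}
Since $u_x$ and $u_y$ are fixed elements of $L^2(\Omega)$, identity
\eqref{eq:pair} passes to the weak limit. Integrating first in $y$, we obtain
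\begin{equation}\label{eq:one}
1=-\iint_\Omega g'(x)\,u_y\,dx\,dy
 =\int_Ig'(x)\,\big[u(e_-(x))-u(e_+(x))\big]\,dx .
\end{equation}

The last integrand vanishes almost everywhere outside $I_Q$. Indeed, for
$x\notin I_Q$ there are two possibilities.
\begin{itemize}
\item[(i)] \emph{Both endpoints of $\gamma_x$ lie in $[a,b]$, or both lie in
$[c,d]$.} Then the bracket in \eqref{eq:one} is zero.
\item[(ii)] \emph{An endpoint of $\gamma_x$ lies in $[b,c]$ or in $[d,a]$.} Every
$v^n$ vanishes on $[b,c]$. So, by \eqref{eq:osc}, $v^n\to0$ on almost every
trajectory with an endpoint in $[b,c]$. By bounded convergence, the weak limit
$v$ is zero almost everywhere on the union of these trajectories. In the same
way, $v=1$ almost everywhere on the union of the trajectories with an endpoint in
$[d,a]$. Thus $g(x)\in\{0,1\}$ for almost every $x$ of type (ii). The derivative
of $g$ vanishes almost everywhere on any level set of $g$, so $g'(x)=0$ for
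almost every such $x$.
\end{itemize}
On $I_Q$ the bracket is $\pm1$. Therefore \eqref{eq:one}, the Cauchy--Schwarz
inequality and \eqref{eq:energy} give
\[
1\le\Big(\int_{I_Q}|g'|\,dx\Big)^2
\le\int_{I_Q}(g')^2\,l\,dx\cdot\int_{I_Q}\frac{dx}{l}
\le\frac{\mu_\varphi(Q)}{m}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:box}
Let $\alpha_\eps=\frac{\eps}{\pi}T_\eps^*\LL$. For every box $Q$,
$$
\lim_{\eps\to0^+}\alpha_\eps(Q)=\lim_{\eps\to0^+}\eps\cdot\m(T_\eps Q)
=\mu_\varphi(Q)\le\m(Q).
$$
\end{theorem}

\begin{proof}
For $x\in I_Q$, the function $u^\eps$ takes the values $0$ and $1$ at the two
endpoints of $\gamma_x$. Hence $\int_{\gamma_x}|u^\eps_y|\,dy\ge1$, and the
Cauchy--Schwarz inequality gives $\int_{\gamma_x}(u^\eps_y)^2\,dy\ge1/l(x)$.
Integrating over $I_Q$ and using \eqref{eq:u}, we find
$$
\mu_\varphi(Q)\le m_\eps\qquad\text{for }0<\eps\le1 .
$$
For $\eps=1$ this says that $\mu_\varphi(Q)\le\m(Q)$. Together with Proposition
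\ref{prop:upper}, it shows that $m_\eps\to\mu_\varphi(Q)$. Finally,
$|\alpha_\eps(Q)-m_\eps|\le2\eps$ by Lemma \ref{lem:liouville} applied to
$T_\eps Q$.
\end{proof}

It remains to deduce the two statements of the introduction.

\begin{proof}[Proof of Proposition 1]
Theorem \ref{thm:box} and Lemma \ref{lem:liouville} give
$\mu_\varphi(Q)\le\LL(Q)/\pi+2$, so $\mu_\varphi$ is a bounded geodesic current.
It is non-zero because $l<\infty$ almost everywhere, by \eqref{eq:area}, and it
is invariant under reversal of orientation by construction. Distinct vertical
trajectories are disjoint, so the geodesics they determine do not cross. Crossing
is an open condition, so no two geodesics in the support of $\mu_\varphi$ cross.
Thus $\mu_\varphi$ is a measured lamination.

Let $J=[c,d]$ and $p\notin J$. Choose an arc $[a,b]$ disjoint from $J$ with $p$
in its interior. Then
$$
\alpha_\eps([a,p]\times J)+\alpha_\eps([p,b]\times J)-\alpha_\eps([a,b]\times J)
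=\alpha_\eps(\{p\}\times J)=0 .
$$
By Theorem \ref{thm:box}, applied to these three closed boxes, the left side
tends to $\mu_\varphi(\{p\}\times J)$. Hence $\mu_\varphi(\{p\}\times J)=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition 1 and symmetry, the boundary of a box is a null set for
$\mu_\varphi$, as it is for each $\alpha_\eps$. Let $f$ be continuous with
compact support in $G$. Cover the support by finitely many boxes with disjoint
interiors, and let $K$ be their union. Given $\delta>0$, subdivide them into
finitely many boxes on each of which $f$ oscillates by less than $\delta$.
Theorem \ref{thm:box}, applied to each small box, gives
$$
\limsup_{\eps\to0^+}\Big|\int f\,d\alpha_\eps-\int f\,d\mu_\varphi\Big|
\le2\delta\,\mu_\varphi(K).
$$
Since $\delta$ is arbitrary, $\alpha_\eps\to\mu_\varphi$ in the weak* topology.

Suppose also that $c_n\alpha_{\eps_n}\to\lambda\ne0$ for some $c_n>0$ and
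$\eps_n\to0$. Testing against an $f$ with $\int f\,d\mu_\varphi>0$ shows that
$c_n$ converges. Hence $\lambda$ is a multiple of $\mu_\varphi$, and
$[\mu_\varphi]$ is the only limit point of the ray.
\end{proof}

\end{document}
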